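\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Order-One Particle Deflection around Microscopic Loop Quantum Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loop quantum corrections to black hole lensing are usually tiny unless the mass is close to the Planck mass. For a microscopic Ashtekar--Olmedo--Singh black hole, Li and Zhang found relative corrections above $10^{-10}$ to the apparent size of the critical orbit, using gamma rays of wavelength shorter than the horizon radius $r_H$. In this work we show that the same black hole produces corrections of order one in the deflection angle. For the exact metric, and for every locally measured speed $v$, we prove two-sided bounds which show that the relative correction grows as $\eps b/r_H$, where $\eps$ is the quantum parameter and $b$ is the impact parameter. For $r_H=10^{-20}\,$m and an observer at $10^{10}r_H$, the relative correction for light is $0.99$, against $3.6\times10^{-9}$ for the critical orbit. A particle with $v=8.6\,$km/s and $b=1\,$m is deflected by at least $0.29$ rad, against $10^{-11}$ rad in general relativity. We also prove that the effect survives diffraction and absorption, with no restriction on the ratio of the wavelength to $r_H$. One scalar particle of angular momentum $l$ then distinguishes the two geometries with error probability $O(1/l)$.
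\end{abstract}

\maketitle

\section{Introduction}

Effective black holes of loop quantum gravity (LQG) give definite predictions once their quantum parameters are fixed by the area gap. These predictions are hard to test, because the parameters decrease as a power of the mass. Among the models compared in \cite{LZ24}, the Ashtekar--Olmedo--Singh (AOS) black hole \cite{AOS,AO} has the largest lensing corrections. Its main parameter is $\eps\sim(l_p/r_H)^{2/3}$, where $l_p$ is the Planck length and $r_H$ is the horizon radius. Even in this model, the shadow changes noticeably only near the Planck mass \cite{Devi}.

Li and Zhang \cite{LZ25} studied the intermediate range $10^{-22}\,\mathrm{m}\le r_H\le10^{-18}\,\mathrm{m}$. They computed the angle under which an observer sees the unstable circular orbit that separates capture from scattering. They call this orbit the ISCO; we call it the critical orbit. They found relative corrections above $10^{-10}$, absolute corrections up to about a microarcsecond, and larger shifts for slow particles. To justify geodesic motion they required a wavelength below $r_H$, which calls for gamma rays of up to PeV energy. They asked whether the effect could be made several orders of magnitude larger, and whether the test particle could be treated quantum mechanically.

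In this work we answer both questions, with the same metric and the same parameters. We first obtain the correction of \cite{LZ25} in closed form and show that it stays of order $\eps\ln(D/r_H)$ for an observer at radius $D$, at every locally measured speed. We then prove that the relative correction to the deflection angle is of order $\eps b/r_H$, and that the absolute correction is of order one when $v^2$ is a few times $\eps$. Finally we replace the wavelength condition by the much weaker condition of large angular momentum.

The effect comes from the factor $(r/r_H)^{2\eps}$ in $g_{tt}$, which has been discussed before. Bouhmadi-L\'opez \emph{et al.} \cite{BL} showed that the asymptotic metric is conformal to that of a global monopole, and noted that the deviation from Schwarzschild eventually becomes sizable. Faraoni and Giusti \cite{FG} showed that massive particles cannot reach infinity. Ashtekar and Olmedo \cite{AO} argued that for macroscopic black holes the deviation appears only beyond the observable universe. A deflection of light that does not fall off with distance is familiar from global monopoles \cite{BV}, and light bending by a power-law $g_{tt}$ has been studied for galactic halos \cite{NSS}. The mechanism is therefore not new. To our knowledge, the bounds for the exact AOS metric at all speeds, their consequences for microscopic black holes, and the wave theorem with absorption at the horizon are new.

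The relation between phase shifts and the classical deflection goes back to Ford and Wheeler \cite{FW}. It was made rigorous for compactly supported central potentials in \cite{DGHH}. Here the potential is confining, a horizon is present, and the error must be uniform in the speed and the wavelength. We use a multiplier identity of Morawetz type \cite{Mor} and a version of Weyl's circle argument.

Section \ref{sec2} describes the metric and the observables. Section \ref{sec3} states and proves the results, evaluates them, and estimates the physical constraints. Section \ref{sec4} discusses their scope.

\section{Theoretical Background}\label{sec2}

We set $G=c=\hbar=1$ and write
\begin{equation}
\dd s^2=-A\,\dd t^2+B\,\dd r^2+C\,\dd\Omega^2 .
\end{equation}
Let $r_H=2M$, $x=r/r_H$, $z=x^{-1-\eps}$, $q=\Lambda x^{-4}$ and $\kappa=\eps/(2+\eps)$. The AOS exterior \cite{AO,LZ25} is, without approximation,
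\begin{equation}\label{AOS}
A=\frac{x^{2\eps}(1-z)(1-\kappa^2z)(1+\kappa z)^2}{(1+\kappa)^4(1+q)},\qquad
B=\frac{(1+q)(1+\kappa z)^2}{(1-z)(1-\kappa^2z)},\qquad C=r^2(1+q).
\end{equation}
In terms of the Immirzi parameter $\gamma$ and the area gap $\Delta$,
\begin{equation}
(1+\eps)^2=1+\Big(\frac{\gamma\sqrt\Delta}{\sqrt{2\pi}M}\Big)^{2/3},\qquad \Lambda=\Big[\frac{\eps(2+\eps)}4\Big]^4 .
\end{equation}
We assume $0\le\eps\le10^{-2}$ throughout. The case $\eps=0$ is Schwarzschild. The constants implied by $O(\cdot)$ are absolute.

It is convenient to introduce
\begin{equation}
\zeta=\frac{(1+\kappa)^2z}{(1+\kappa z)^2},\qquad f=1-\zeta,\qquad s=\sqrt{1+\eps(2+\eps)f},\qquad \nu=\frac{1-q}{1+q}.
\end{equation}
The identities $(1-z)(1-\kappa^2z)=f(1+\kappa z)^2$ and $(1+\eps)(1-\kappa z)=s(1+\kappa z)$ give
\begin{equation}\label{simple}
AC=\frac{r_H^2f}{\zeta^2},\qquad B=\frac{1+q}{f},\qquad \frac{\dd\zeta}{\dd\ln x}=-s\zeta,\qquad \zeta|_{x=1}=1 .
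\end{equation}
Let $\rho=\sqrt C$ be the areal radius. A prime denotes $\dd/\dd\xi$, where $\dd\xi=\sqrt{B/C}\,\dd r=\dd\ln x/\sqrt f$. The motion of particles is controlled by the two functions
\begin{equation}\label{Uw}
w:=(\ln\rho)'=\nu\sqrt f,\qquad U:=\frac{\dd\ln A}{\dd\ln C}=\frac{s(1+f)}{2\nu f}-1 .
\end{equation}

\begin{lemma}\label{lem}
For $r>r_H$, the function $U$ decreases strictly from $\infty$ to $\eps$, and
\begin{gather}
x^{-1-\eps}\le\zeta\le x^{-1},\qquad (r_H/\rho)^{1+\eps}\le\zeta\le(1+\eps)\,r_H/\rho,\label{zb}\\
\eps+(1-\eps)\frac{\zeta}{2f}\le U\le\eps+(1+2\eps)\frac{\zeta}{2f},\qquad
\frac\zeta2\le\frac1w-1\le(1+2\eps)\frac{\zeta}{2f}.\label{Ub}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{zb} follow from \eqref{simple}, $1\le s\le1+\eps$ and $\rho=r\sqrt{1+q}$. Both $f$ and $\nu$ increase with $r$, and
\[
\partial_f\ln\frac{s(1+f)}f=\frac{\eps(2+\eps)}{2s^2}-\frac1{f(1+f)}<0 .
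\]
So $U$ decreases, and its limits follow from \eqref{Uw}.

By concavity, $s\ge1+\eps f$. Hence
\[
U\ge(1+\eps f)\Big(1+\frac\zeta{2f}\Big)-1=\eps+\frac\zeta{2f}-\frac{\eps\zeta}2 ,
\]
which gives the lower bound on $U$. Also $1/w\ge f^{-1/2}\ge1+\zeta/2$.

For the upper bounds put $P=(1+f)/(2\nu f)$, so that $1+U\le(1+\eps)P$ and $1/w\le P$. Since $q\le\eps^4\zeta$, we have $1/\nu-1\le\eps\zeta/4$. Therefore $P\le1+(1+\eps/2)\zeta/(2f)$, and both upper bounds follow.
\end{proof}

A geodesic with mass $\mu\ge0$, Killing energy $\omega$ and angular momentum $J$ satisfies
\begin{equation}
\dot\phi=\frac JC,\qquad \dot r^2=\frac{h^2-J^2}{BC},\qquad h^2:=C\Big(\frac{\omega^2}A-\mu^2\Big).
\end{equation}
A static observer measures the squared speed $V=1-\mu^2A/\omega^2$. The angle $\psi\in[0,\pi/2]$ between the velocity and the radial line obeys $\sin\psi=J/h$. With $X:=U/V$,
\begin{equation}\label{flow}
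\frac{\dd\ln h}{\dd\ln\rho}=1-X,\qquad \frac{\dd\ln V}{\dd\ln\rho}=-2X(1-V),\qquad n:=(\ln h)'=w(1-X).
\end{equation}
Circular orbits have $X=1$, so $U$ is the squared circular speed. By Lemma \ref{lem}, it never falls below $\eps$.

Because $A$ diverges at infinity, the normalization of $t$ is arbitrary. We therefore label particles by the speed $v\in(0,1]$ measured by static observers on a sphere $r=D$. This differs from \cite{LZ25}, where $v$ is defined through the Killing energy. We write $\rho_D=\rho(D)$ and $x_D=D/r_H$.

The first observable is that of \cite{LZ25}. If the critical orbit lies at $r_c$, its apparent angle $\theta$ is given by $\sin\theta=h(r_c)/h(D)$.

The second observable is the deflection. A particle leaves the sphere at an angle $\Psi\in(0,\pi/2)$ to the inward radial direction, and $b:=\rho_D\sin\Psi$ is its impact parameter. It returns to the sphere after sweeping an azimuth $\Phi$. In flat space $\Phi=\pi-2\Psi$, so the deflection is $\alpha:=\Phi-(\pi-2\Psi)$. This is the finite-distance angle of \cite{Ishi}. On the inward leg, $\dd\phi=-\tan\psi\,\dd\xi$ and $\dd\psi=-n\tan\psi\,\dd\xi$. If $X<1$ along the path, it follows that
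\begin{equation}\label{alpha}
\alpha=2\int_\Psi^{\pi/2}\Big(\frac1n-1\Big)\dd\psi=2\int_\Psi^{\pi/2}\frac{X+1/w-1}{1-X}\,\dd\psi .
\end{equation}

To include diffraction we consider a minimally coupled scalar field of mass $\mu$, or either polarization of the Maxwell field with $\mu=0$. The radial amplitude $F$ of a mode with frequency $\omega$ and multipole $l$ obeys
\begin{equation}\label{Feq}
(pF')'+p\,[h^2-l(l+1)]F=0,\qquad p=\sqrt{AC}\ \ \text{(scalar)},\qquad p=\sqrt{A/C}\ \ \text{(Maxwell)}.
\end{equation}
With $\chi=\sqrt p\,F$ and $J=l+\frac12$, this becomes
\begin{equation}\label{chi}
\chi''+Q\chi=0,\qquad Q=h^2-J^2-W,\qquad W=\frac{(\sqrt p)''}{\sqrt p}-\frac14 ,
\end{equation}
where $p'/p=w(U\pm1)$, with the upper sign for the scalar. At $r=D$ we put $K=\sqrt{h^2-J^2}=J\cot\Psi$ and define outgoing and ingoing amplitudes $a_\pm$ by
\begin{equation}\label{apm}
\chi=(a_++a_-)/\sqrt K,\qquad \chi'=i\sqrt K\,(a_+-a_-).
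\end{equation}
The conserved flux is $\mathrm{Im}(\bar\chi\chi')=|a_+|^2-|a_-|^2$. The reflection coefficient is $S_l=a_+/a_-$, evaluated for the solution that is purely ingoing at the horizon.

\section{Results}\label{sec3}

Let $\theta_0$ and $\alpha_0$ be the Schwarzschild values for the same $r_H$ and the same data at the observer. The relative corrections are
\begin{equation}
R_\theta:=\frac{|\theta-\theta_0|}{\theta_0},\qquad R_\alpha:=\frac{|\alpha-\alpha_0|}{\alpha_0}.
\end{equation}

\subsection{The critical orbit}

\begin{proposition}\label{prop}
Let $x_D\ge100$, and let $\eps\ln x_D$ be sufficiently small. Put $\Upsilon(x)=\frac{2x-1}{x-1}\ln x+\frac1x$. Uniformly over all speeds $v$ for which the angles are defined,
\begin{equation}\label{Rtheta}
\frac{\sin\theta}{\sin\theta_0}-1=\eps\,(x_c-1)\,[\Upsilon(x_D)-\Upsilon(x_c)]+O(\eps^2\ln^2x_D).
\end{equation}
Here $x_c\in[1.5,2.1]$ is the Schwarzschild critical radius in units of $r_H$. The first term is positive and less than $2.2\,\eps\ln x_D$.
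\end{proposition}

\begin{proof}
We have $\sin^2\theta=H(r_c)/[v^2C(D)]$, where $H=C\,[A(D)/A-1+v^2]$ has a local minimum at $r_c$. For $\eps=0$, the condition $V=U$ reads
\[
\frac{2(x_c-1)^2}{x_c(2x_c-3)}=\frac{A(D)}{1-v^2}\ge0.99 .
\]
The left side decreases from $\infty$ to below $0.97$ on $(1.5,2.1]$, which locates $x_c$. On this interval $\partial_r^2H>1$, so the minimum is uniformly nondegenerate. Its displacement therefore affects $H(r_c)$ only at second order.

By \eqref{simple}, the first-order change of $\ln\zeta$ is $-\eps(\ln x-1+1/x)$. Hence that of $\ln A$ is $\eps[\Upsilon(x)-2]$, while $C$ changes only by $O(\eps^4)$. The first-order change of $\ln H(r_c)$ is thus $\eps[\Upsilon(x_D)-\Upsilon(x_c)]/V(r_c)$. Since $V(r_c)=U(r_c)=1/[2(x_c-1)]$, this gives \eqref{Rtheta}. The last statement follows from $2<\Upsilon(x_c)<\Upsilon(x_D)<2\ln x_D+1$.
\end{proof}

For photons and large $x_D$, Eq.~\eqref{Rtheta} reduces to
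\begin{equation}\label{Rphoton}
R_\theta\simeq\eps\,\big[\ln x_D-2\ln\tfrac32-\tfrac13\big].
\end{equation}
We use the values $\gamma=1$ and $\Delta=21.17\,l_p^2$ of \cite{LZ25}. For $r_H=5\times10^{-22}\,$m and $x_D=10^4$, Eq.~\eqref{Rphoton} gives $\theta-\theta_0=0.52\,\mu$as, in agreement with the $0.5\,\mu$as reported there. At fixed measured speed, slow particles improve the relative correction by only about a factor of two.

\subsection{The deflection angle}

Define
\begin{equation}
\alpha_Q=(\pi-2\Psi)\frac{\eps}{v^2},\qquad
\alpha_N=\frac{r_H}b\Big(1+\frac1{v^2}\Big)\cos\Psi,\qquad
\beta=\frac{\eps+2r_H/b}{v^2},\qquad
\Gamma=(\sin\Psi)^{-\beta/(1-\beta)} .
\end{equation}

\begin{theorem}\label{thm1}
Suppose that $\beta\le1/4$ and $\Gamma\le2$. Then the particle turns around at an areal radius of at least $b/2$, returns to the sphere $r=D$, and
\begin{equation}\label{main}
\frac1{\Gamma^2}\Big[\alpha_Q+(1-\eps)\Big(\frac{r_H}{\rho_D}\Big)^{\eps}\alpha_N\Big]
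\le\alpha\le
\frac{\alpha_Q}{1-\beta}+\frac{(1+4\eps)\,\Gamma}{(1-\beta)^2}\,\alpha_N .
\end{equation}
\end{theorem}

The condition $\Gamma\le2$ follows from $\beta\le1/4$ whenever $\sin\Psi\ge1/8$.

\begin{proof}
Follow the particle inward for as long as $X\le\beta$. On this segment $1-\beta\le\dd\ln h/\dd\ln\rho\le1$ and $h/h(D)=\sin\Psi/\sin\psi$. Integrating the first two equations in \eqref{flow} gives
\begin{equation}\label{path}
\frac b{\Gamma\sin\psi}\le\rho\le\frac b{\sin\psi},\qquad v^2\le V\le\Gamma^2v^2 .
\end{equation}
In particular $\rho\ge b/2$. Since $2r_H/b\le1/4$, Eq.~\eqref{zb} gives $\zeta\le2(1+\eps)r_H/b\le\beta$. Thus $f\ge1-\beta\ge3/4$, and \eqref{Ub} gives
\[
U\le\eps+0.69\,\frac{2r_H}b<\beta v^2 .
\]
So $X<\beta$ strictly. The same estimate holds at the starting point, where $\rho=\rho_D\ge b$. By continuity, $X<\beta$ and \eqref{path} hold until $h$ has decreased to $J$, which is the turning point. Equation \eqref{alpha} therefore applies.

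By \eqref{Ub} and \eqref{path}, its integrand satisfies
\[
\frac1{\Gamma^2}\Big[\frac\eps{v^2}+(1-\eps)\frac\zeta2\Big(1+\frac1{v^2}\Big)\Big]
\le\frac1n-1\le
\frac1{1-\beta}\Big[\frac\eps{v^2}+\frac{1+2\eps}{1-\beta}\,\frac\zeta2\Big(1+\frac1{v^2}\Big)\Big].
\]
By \eqref{zb} and \eqref{path},
\[
\Big(\frac{r_H}{\rho_D}\Big)^\eps\frac{r_H\sin\psi}b\le\zeta\le(1+\eps)\,\Gamma\,\frac{r_H\sin\psi}b .
\]
Integrating over $\psi$ and using $(1+\eps)(1+2\eps)\le1+4\eps$ gives \eqref{main}.
\end{proof}

The theorem with $\eps=0$ bounds $\alpha_0$. Dividing the two estimates gives
\begin{equation}\label{ratio}
\frac\alpha{\alpha_0}=\left[1+\frac{\pi-2\Psi}{(1+v^2)\cos\Psi}\,\frac{\eps b}{r_H}\right]
\left[1+O\Big(\beta+\ln\Gamma+\eps\ln\frac{\rho_D}{r_H}\Big)\right].
\end{equation}
The coefficient of $\eps b/r_H$ lies between $1$ and $\pi$. When the error term is small, a relative correction of order one therefore occurs precisely for $b\gtrsim r_H/\eps$, whatever the speed. Compared with \eqref{Rphoton}, the logarithm of the distance is replaced by the distance itself.

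The absolute correction is governed by $\eps/v^2$. Take $\Psi=\pi/6$, $v^2=5\eps$ and $b\ge10^3r_H/\eps$. Then $0.2\le\beta\le0.2004$ and $\alpha_Q=2\pi/15$, and \eqref{main} gives
\begin{equation}\label{orderone}
0.29<\alpha<0.53,\qquad \alpha_0<2\times10^{-4}.
\end{equation}
These numbers hold for every black hole mass with $0<\eps\le10^{-2}$.

\subsection{Diffraction and absorption}

Fix $\omega$, $\mu$ and $D$, and regard $\Psi$, $b$, $\Phi$ and $\alpha$ as functions of $J$.

\begin{theorem}\label{thm2}
Let $x_D^\eps\le2$. Suppose that for all $J\in[l+\frac12,l+\frac32]$ the hypotheses of Theorem \ref{thm1} hold, $\Psi\le\pi/4$ and $b\ge10^3r_H$. If $l$ exceeds an absolute constant, then for both the scalar and the Maxwell field $1-|S_l|=O(e^{-l})$, and
\begin{equation}\label{phase}
\frac{S_l}{S_{l+1}}=\exp\Big[\,i\int_{l+1/2}^{l+3/2}\Phi\,\dd J+O(l^{-2}+K^{-1})\Big].
\end{equation}
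The constants do not depend on $\eps$, $v$, $D$, $\mu r_H$ or $\omega r_H$.
\end{theorem}

Note that $K\ge J$, so the error is at most $O(1/l)$.

\begin{proof}
\emph{Step 1: bounds for $10r_H\le r\le D$.}
The function $A/f=1/[(x\zeta)^2(1+q)]$ is nondecreasing, because $s\ge1$. Also $\beta\le1/4$ gives $r_H/b\le v^2/8$, so $\zeta(D)\le v^2/7$. Since $\zeta\le1/10$ in this region,
\[
V=1-(1-v^2)\frac A{A(D)}\ge1-\frac{1-v^2}{f(D)}\,f\ge1-\Big(1-\frac67v^2\Big)f\ge\zeta+\frac34v^2 .
\]
By \eqref{Ub}, $U\le v^2/4+0.57\,\zeta$. Hence $X\le3/5$ and $1/3\le n\le1$.

The functions $U$ and $w$ are smooth in $(\zeta,q,\eps)$, and $\zeta'=-s\zeta\sqrt f$, $q'=-4q\sqrt f$. Each of their derivatives is therefore $O(\zeta+q)=O(V)$. Together with $V'/V=-2wX(1-V)$, this shows by induction that $n$, $W$ and their first three derivatives are $O(1)$.

The turning point has $\rho\ge b/2$, and $\dd\ln h/\dd\ln\rho\ge2/5$. So $h(10r_H)\le(21r_H/b)^{2/5}J<J/4$. We may thus define a point $\xi_1$ in this region by $h(\xi_1)=(l+\frac12)/4$. We keep $\xi_1$ fixed as $J$ varies.

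\emph{Step 2: a multiplier.}
Put $y=\ln(h/J)$, so that $y'=n$, and write $1/n=N(y)$. On $[\xi_1,\xi_D]$ define
\[
g=\frac1{2J^2}\int_0^1N\big(-\tfrac12\ln G_\tau\big)\,G_\tau\,\dd\tau,\qquad G_\tau=\frac1{1-\tau^2+\tau^2e^{2y}} .
\]
Let $\xi_0$ be the turning point. The substitution $e^{2\tilde y}=1/G_\tau$ shows that
\[
g=\frac1{2|h^2-J^2|^{1/2}}\left|\int_{\xi_0}^{\xi}\frac{\dd\tilde\xi}{|h^2-J^2|^{1/2}}\right| .
\]
It follows that
\begin{equation}\label{geq}
2(h^2-J^2)g'+(h^2)'g=1,\qquad g(\xi_D)=\frac\Phi{4JK}.
\end{equation}
With $\sigma=\tau^2e^{2y}G_\tau\in[0,1]$, we have $\partial_yG_\tau=-2\sigma G_\tau$ and $\partial_y\sigma=2\sigma(1-\sigma)$. By Step 1, $g$ and its first three derivatives are therefore $O(J^{-2}\int_0^1G_\tau\dd\tau)$. This is $O(J^{-2})$ on the whole interval, since $y\ge-\ln5$. At $\xi_D$ it is $O(1/(JK))$, since there $\int_0^1G_\tau\dd\tau=(J/K)\arctan(K/J)$.

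For any solution of \eqref{chi}, set
\[
\mathcal B=g\,(|\chi'|^2+Q|\chi|^2)-g'\,\mathrm{Re}(\bar\chi\chi')+\tfrac12g''|\chi|^2 .
\]
Differentiating, and using \eqref{geq} and \eqref{apm}, we find
\begin{align}
\mathcal B'&=\big(gQ'+2g'Q+\tfrac12g'''\big)|\chi|^2=[1+O(J^{-2})]\,|\chi|^2,\label{Bp}\\
\mathcal B(\xi_D)&=\frac{|a_+|^2+|a_-|^2}{2J}\,[\Phi+O(K^{-1})].\label{BD}
\end{align}

\emph{Step 3: growth in the barrier.}
Let $\chi_m$ be the solution with $\chi_m(\xi_1)=1$ and $\chi_m'(\xi_1)=m$, where $\mathrm{Re}\,m\ge-J/3$. Then
\[
\chi_m=\chi_0\,(1+mT),\qquad T=\int_{\xi_1}^\xi\chi_0^{-2}\,\dd\tilde\xi .
\]
For $0\le u:=\xi-\xi_1\le\ln2$ we have $h\le J/2$, and so $(0.8J)^2\le-Q\le(2J)^2$ for large $l$. By comparison,
\[
\cosh(0.8Ju)\le\chi_0\le\cosh(2Ju),\qquad \frac{\tanh(2Ju)}{2J}\le T\le\frac1{0.8J}.
\]
Thus $|1+mT|\ge7/12$, which also implies $|1+mT|\ge|m|T/3$. Integrating over $1/J\le u\le\ln2$, and using $1.6\ln2>1$, gives
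\begin{equation}\label{growth}
\int_{\xi_1}^{\xi_D}|\chi_m|^2\dd\xi\ge c_1e^J(1+|m|/J)^2
\end{equation}
with an absolute constant $c_1>0$. The boundary term $\mathcal B(\xi_1)=O((1+|m|/J)^2)$ is exponentially smaller than this integral. Since $\Phi\le3\pi$, Eqs.~\eqref{Bp} and \eqref{BD} yield
\begin{equation}\label{norm}
\int_{\xi_1}^{\xi_D}|\chi_m|^2\dd\xi=\frac{|a_+|^2+|a_-|^2}{2J}\,[\Phi+O(J^{-2}+K^{-1})].
\end{equation}

\emph{Step 4: the phase of a real solution.}
The solution $\chi_0$ is real, so its amplitudes satisfy $a_-^0=\overline{a_+^0}$, and $S^0:=a_+^0/a_-^0$ has modulus one. Its data at $\xi_1$ do not depend on $J$. Differentiating \eqref{chi} with respect to $J$ therefore gives, at $\xi_D$,
\[
\chi_0'\,\partial_J\chi_0-\chi_0\,\partial_J\chi_0'=-2J\int_{\xi_1}^{\xi_D}\chi_0^2\,\dd\xi .
\]
Now $2a_+^0=\sqrt K\chi_0-i\chi_0'/\sqrt K$, $\partial_JK=-J/K$ and $|\chi_0\chi_0'|\le2|a_+^0|^2$. With \eqref{norm} and $K\ge J$ we obtain
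\begin{equation}\label{dphase}
-\partial_J\arg S^0=\frac{J}{|a_+^0|^2}\int_{\xi_1}^{\xi_D}\chi_0^2\,\dd\xi+\frac J{K^2}\,\frac{\chi_0\chi_0'}{2|a_+^0|^2}=\Phi+O(J^{-2}+K^{-1}).
\end{equation}

\emph{Step 5: the horizon.}
We show that the ingoing solution has $\mathrm{Re}\,m\ge-J/3$. Let $\dd r_*=\dd\xi/p$, and let a subscript $*$ on $F$ denote $\dd/\dd r_*$. Equation \eqref{Feq} becomes
\[
F_{**}+k^2F=0,\qquad k^2=p^2[h^2-l(l+1)] .
\]
At the horizon $k\to k_H$ and $F\sim e^{-ik_Hr_*}$, with $k_H=\omega$ for the Maxwell field and $k_H=\omega C(r_H)$ for the scalar.

We claim that $k^2$ decreases to a zero $r_t$ and is negative from there to $\xi_1$. By Step 1, it is negative between $10r_H$ and $\xi_1$. For the Maxwell field, $k^2=\omega^2-l(l+1)A/C$, and $A/C$ has a single maximum by Lemma \ref{lem}. This proves the claim in that case. For the scalar, $k^2=\omega^2C^2-\mu^2AC^2-l(l+1)AC$. The product $AC^2$ increases, and $\dd(AC)/\dd\ln x\ge CA/f\ge C/(1+\Lambda)$. Hence
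\[
\frac{\dd k^2}{\dd\ln x}\le C\Big[4\omega^2C-\frac{l(l+1)}{1+\Lambda}\Big].
\]
We have $A(D)\le x_D^{2\eps}\le4$, $b\ge10^3r_H$ and $bv^2\ge8r_H$. So $J^2=\omega^2b^2v^2/A(D)\ge2000\,\omega^2r_H^2$, and the bracket is negative for $r\le10r_H$. This proves the claim.

The quantity $|F_*|^2+k^2|F|^2$ has derivative $(k^2)_*|F|^2\le0$ up to $r_t$, so $|F_*|^2\le2k_H^2$ there. The flux is $\mathrm{Im}(\bar FF_*)=-k_H$. Therefore $Z:=(F/F_*)(r_t)$ has $\mathrm{Im}\,Z\ge1/(2k_H)$.

Let $F_0$ be the real solution with $F_0=1$ and $F_{0*}=0$ at $r_t$. In the barrier, $F_0\ge1$ and $F_{0*}\ge0$. Reduction of order gives
\[
\frac{F_*}F=\frac{F_{0*}}{F_0}+\frac1{F_0^2\,\big(Z+\int_{r_t}^rF_0^{-2}\dd r_*\big)},
\qquad\text{so}\qquad
\mathrm{Re}\frac{F_*}F\ge-\frac1{2\,\mathrm{Im}\,Z}\ge-k_H .
\]
At $\xi_1$, the ratio $k_H/p$ equals $h\le J/4$ for the Maxwell field. For the scalar it equals $\omega r_H(1+\Lambda)\zeta/\sqrt f<J/4$. Since $m=F_*/(pF)+p'/(2p)$, we get $\mathrm{Re}\,m\ge-J/4-O(1)\ge-J/3$.

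The flux is inward, so $|a_+|\le|a_-|$. By \eqref{growth} and \eqref{norm}, $|a_-|^2\ge c_2Je^J(1+|m|/J)^2$ with an absolute constant $c_2>0$. The same bound with $m=0$ holds for $a_-^0$. Evaluating the Wronskian of $\chi_0$ and $\chi_m$ at both ends gives
\[
m=2i\,a_-a_-^0\,(S_l-S^0).
\]
Hence $S_l-S^0=O(e^{-J})$ at $J=l+\frac12$. The same argument applies to $S_{l+1}$ at $J=l+\frac32$. Integrating \eqref{dphase} over $J$ completes the proof.
\end{proof}

We now turn \eqref{phase} into a statement about one detected scalar particle. Let $Z_l\propto\sin^l\!\vartheta\,e^{il\phi}$ be the normalized equatorial harmonics, with positive normalization constants. Put $L=\lfloor\sqrt{l_0}\rfloor$, and send in the amplitude $\sum_{j=1}^Lc_jZ_{l_0+j}$ with
\begin{equation}
c_j=\sqrt{\frac2{L+1}}\,\sin\frac{\pi j}{L+1}\;\exp\Big[i\int_{l_0+1/2}^{l_0+j+1/2}(\pi-2\Psi)\,\dd J\Big].
\end{equation}
These phases depend only on $\rho_D$ and the locally measured momentum. In flat space they focus the outgoing beam at $\phi=0$.

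\begin{corollary}\label{cor}
Suppose that Theorem \ref{thm2} applies for $l_0\le l\le l_0+L$, and let $\alpha$ be the classical deflection at $J=l_0+\frac12$. The particle returns with probability $1-O(e^{-l_0})$. For $0<d\le\pi$, its azimuth differs from $\alpha$ by more than $d$ with probability $O(1/(l_0d^2))$.
\end{corollary}

\begin{proof}
In \eqref{alpha}, $n$ is evaluated at $h=J/\sin\psi$, and $\partial_J\Psi=1/K$. Step 1 thus gives $\partial_J\alpha=O(1/J)$, so $\alpha$ varies by $O(l_0^{-1/2})$ across the beam.

With $I_j=\int_0^\pi\sin^j\!\vartheta\,\dd\vartheta$, we have
\[
\langle Z_{l+1}|e^{i\phi}|Z_l\rangle=\frac{I_{2l+2}}{\sqrt{I_{2l+1}I_{2l+3}}}=1-O(l^{-2}).
\]
The outgoing amplitude is $\sum_jc_jS_{l_0+j}Z_{l_0+j}$. Using \eqref{phase} and $\sum_j|c_jc_{j+1}|=\cos[\pi/(L+1)]$, we find $\langle\cos(\phi-\alpha)\rangle=1-O(1/l_0)$. Markov's inequality applied to $1-\cos(\phi-\alpha)$ gives the claim.
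\end{proof}

The corollary also holds for $\eps=0$. Choosing between the two geometries according to whether $\phi$ is closer to $\alpha$ or to $\alpha_0$ therefore fails with probability $O(1/[l_0(\alpha-\alpha_0)^2])$. In the regime \eqref{orderone} this is $O(1/l_0)$.

\subsection{Values and physical constraints}

Table \ref{tab} evaluates \eqref{main}. The parameters of \cite{LZ25} give $\eps=1.64\times10^{-10}$ for $r_H=10^{-20}\,$m and $\eps=7.6\times10^{-14}$ for $r_H=10^{-15}\,$m. The choice $\gamma=0.2375$, $\Delta=5.17\,l_p^2$ of \cite{AO} would reduce $\eps$ by a factor of about four.

\begin{table}[h]
\caption{\label{tab}Deflection angles for $\Psi=\pi/6$, so that $\rho_D=2b$. The last two rows have $v^2=5\eps$.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$r_H$ (m)&speed&$b$ (m)&$\alpha_0$ (rad)&$\alpha$ (rad)&$R_\alpha$\\ \hline
$10^{-20}$&$c$&$5\times10^{-11}$&$3.46\times10^{-10}$&$6.90\times10^{-10}$&$0.99$\\
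$10^{-20}$&$c$&$1$&$1.7\times10^{-20}$&$3.4\times10^{-10}$&$2\times10^{10}$\\
$10^{-20}$&$8.6$ km/s&$1$&$1.1\times10^{-11}$&$0.29$ to $0.53$&$>2\times10^{10}$\\
$10^{-15}$&$185$ m/s&$10$&$2.3\times10^{-4}$&$0.29$ to $0.53$&$>10^{3}$
\end{tabular}
\end{ruledtabular}
\end{table}

The first row uses a black hole and an observer distance, $10^{10}r_H$, considered in \cite{LZ25}. There \eqref{Rphoton} gives $R_\theta=3.6\times10^{-9}$, so the gain is a factor of about $3\times10^8$. For this row, the error in \eqref{phase} is small compared with $\alpha$ only for wavelengths of about $r_H$ or less.

The other rows need no such wavelengths. In the second row, $1\,$MeV photons have $K^{-1}\approx10^{-13}\ll\alpha$. In the third row, a particle of mass $1\,$GeV has kinetic energy $0.4\,$eV, wavelength $4\times10^9r_H$ and $l\approx1.5\times10^{11}$.

The mass of the black hole need not be known accurately. In the third row, Theorem \ref{thm1} gives $\alpha_0<0.02$ for every Schwarzschild mass up to $10^9M$. By contrast, detecting $R_\theta\sim10^{-9}$ requires the mass to one part in $10^9$.

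The remaining constraints are order-of-magnitude estimates for the last two rows, and are not part of the theorems.

\emph{Evaporation.} In the third row the flight lasts less than $10^{-3}\,$s. The lifetime $5120\pi M^3$ used in \cite{LZ25} is about $3\times10^4\,$s. Even if additional particle species shorten it a hundredfold, $\eps$ changes by less than one part in $10^5$ during the flight.

\emph{Collisions with Hawking quanta.} If $\dot{\mathcal N}$ quanta are emitted per unit time, a probe of cross section $\sigma_H$ suffers about $\dot{\mathcal N}\sigma_H/(4bv)$ collisions. Take $\dot{\mathcal N}\sim100\,c/r_H$ to allow for secondary particles, and $\sigma_H\sim1$ barn for a neutral probe. This gives $10^{-2}$ collisions in the third row and fewer than $10^{-6}$ in the fourth.

\emph{Support of the observers.} Static observers need a proper acceleration of about $\eps c^2/\rho_D$. This is $7\times10^6\,\mathrm{m/s^2}$ in the third row and $3\times10^2\,\mathrm{m/s^2}$ in the fourth. Heavier holes are thus the gentler setting, and by \eqref{orderone} they lose none of the signal.

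\section{Discussion}\label{sec4}

We close with four remarks on the meaning and limits of these results.

\begin{itemize}
\item The smallness of the correction in \cite{LZ25} is a property of the critical orbit. That orbit lies near the horizon, where the classical attraction is strongest. The AOS contribution to the squared circular speed stays near $\eps$ at large radius, while the classical contribution falls as $r_H/2r$. The two are comparable at $r\sim r_H/\eps$. For a solar mass this distance is about $10^{29}\,$m, consistent with \cite{AO}. For $r_H=10^{-20}\,$m it is $6\times10^{-11}\,$m.

\item The results are predictions of the exterior metric \eqref{AOS}, taken literally out to the observer, as it is in \cite{LZ25}. The same factor $x^{2\eps}$ produces the leading term of \eqref{Rphoton}. We do not claim that full LQG has this far field, and Refs.~\cite{BL,FG} regard it as a defect of the model. On that view, Theorems \ref{thm1} and \ref{thm2} show at what distance, and in which measurement, the defect becomes large.

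\item The enhancement does not extend to all loop quantum black holes. In the quantum Oppenheimer--Snyder model \cite{qOS}, $C=r^2$ and $A=1/B=1-r_H/r+O(l_p^2r_H^2/r^4)$. At large radius, $U$ and $1/w-1$ then have relative corrections of order $l_p^2r_H/r^3$. Equation \eqref{alpha} indicates that the relative correction to the deflection decreases with $b$ in that model.

\item The constants in Theorem \ref{thm1} are explicit. Those in Theorem \ref{thm2} and Corollary \ref{cor} are absolute, but we have not evaluated them. All results concern test particles and test fields on a fixed, nonrotating background. We have not treated massive particles with spin, the backreaction of the apparatus, or how such a black hole could be obtained.
\end{itemize}

\end{document}
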